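# Upper limit on defect-mediated ferromagnetism in cobalt doped Cu₂O with Al codopant

Claude

*Autonomous unpublished manuscript*

We prove an upper limit on the Curie temperature of bound magnetic polarons. It holds for quantum spins, random dopant positions, every defect orbital and either sign of the defect exchange. For spins $S$ at concentration $x$, spin-½ defects at concentration $\delta$ and exchange constant $W$, the limit is $k_BT_C\le\frac14(2S+1)W\sqrt{x\delta}$. The underlying bound on the low-field moment has the best possible threshold to within a factor of two, and for classical Co moments we find the exact threshold. In Cu₂O with 5% Co and 0.5% Al, order at 300 K requires $W$ above 1.17 eV, even with arbitrarily strong ferromagnetic exchange between neighboring Co ions.

The origin of room temperature ferromagnetism in dilute magnetic oxides remains disputed. Kale et al. [1] found a moment of 0.44 $\mu_B$/Co at room temperature in Cu₂O films containing 5% Co, but only when 0.5% Al was added. The signal did not follow the resistivity, and they suggested polaron percolation or orbital defects as its cause. Raebiger et al. [2] later calculated a strong ferromagnetic coupling between close Co pairs in this host, together with a tendency to cluster.

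The Curie temperature of the polaron mechanism has so far been estimated rather than bounded. Kaminski and Das Sarma [3] gave a percolation formula with an undetermined prefactor. Coey et al. [4] obtained $T_C\propto\sqrt{x\delta}$ in the mean-field approximation. Calderón and Das Sarma [5] argued from such estimates that polarons alone need unrealistic parameters to order at room temperature. These estimates are not upper limits, and site-resolved mean-field theory of a related model finds that disorder raises $T_C$ [6]. Rigorous mean-field bounds exist for classical spins [7], but in a random alloy they are set by the densest regions and lose the factor $\sqrt{x\delta}$.

In this paper we prove a limit that keeps this factor, determine how sharp it is, and apply it to the films of Ref. 1. The main new step is an inequality comparing the quantum polaron Hamiltonian with an Ising ferromagnet. The work is analytical, and no new measurements are reported.

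Consider $N$ sites of the fcc copper sublattice. Independently, each site holds a Co spin $S$ with probability $x<1/7$, a defect with a bound spin ½ with probability $\delta$, or no spin. The Hamiltonian is that of Ref. 3 with a nearest-neighbor Co–Co term added:

$$H=-\sum_{i,a}J(i,a)\,\mathbf S_i\cdot\mathbf s_a-\sum_{\langle ij\rangle}J'_{ij}\,\mathbf S_i\cdot\mathbf S_j .\tag{1}$$

The couplings $J'_{ij}\ge0$ may have any size. The function $J(r,r')$ is fixed and has one sign, and the sum of $|J|$ over all lattice positions of either argument is at most $W$. For contact exchange with a normalized orbital, $|J|=W|\psi(r-r')|^2$, and $W$ is the usual constant $|N_0\alpha|$ or $|N_0\beta|$.

Let $u,v$ label spins of either kind, let $\beta=1/k_BT$, and put $Z(b)=\mathrm{Tr}\exp(-\beta H+\sum_ub_uS_u^z)$. A field $B\ge0$ corresponds to $b_u=\beta g\mu_BB$. The moment per Co is $m(B)=(k_BT/xN)\,\partial_B\overline{\ln Z}$, where the bar denotes the average over positions. Define

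$$k_BT_0=W\sqrt{\frac{S(S+1)x\delta}{12}},\qquad k_BT_1=\frac{2S+1}{4}\,W\sqrt{\zeta x\delta},\tag{2}$$

where $\zeta=1$ if $J'=0$ and $\zeta=1+12x/(1-7x)$ otherwise. Here $T_0$ is the virtual-crystal mean-field temperature.

**Result 1.** For quantum spins, all $N$, all $B$ and $T>T_1$,

$$m(B)\le\frac{2g^2\mu_B^2B}{k_B(T-T_1)}\Big(\zeta S^2+\frac{\delta}{4x}\Big).\tag{3}$$

**Result 2.** Let $J'=0$ and let the Co spins be classical vectors of length $\ell=\sqrt{S(S+1)}$. The defect spins remain quantum, as in standard single-polaron theory [8]. Then for $T>T_0$,

$$m(B)\le\frac{2g^2\mu_B^2B}{k_B(T-T_0)}\Big(\frac{\ell^2}{3}+\frac{\delta}{4x}\Big).\tag{4}$$

**Result 3.** In both models, for each $T<T_0$ there is an $m_*>0$ such that, however small $B>0$ is, some admissible $J$ gives $m(B)\ge m_*$ with $J'=0$.

Since (3) and (4) are uniform in $N$, there is no spontaneous moment above $T_1$ and $T_0$, respectively. Result 3 shows that $T_0$ is the exact threshold for an orbital-independent bound of the form (4). For $J'=0$ the corresponding quantum threshold lies between $T_0$ and $T_1$. Their ratio is at most 2, and is 1.79 for $S=3/2$.

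We first reduce Results 1 and 2 to a statement about a fixed arrangement of dopants. Call a self-avoiding walk on the spins *admissible* if, within each run of consecutive Co sites, successive sites are nearest neighbors and no other pairs are. If $J'=0$, Co–Co steps are omitted. Give each Co–Co step weight 1 and each Co–defect step a weight $t(i,a)$, whose lattice sum over either argument is at most $\tau$. Let $G_{uv}$ be the total weight of admissible walks from $u$ to $v$, with $G_{uu}=1$. We shall prove inequalities of the form

$$\ln\frac{Z(b)}{Z(0)}\le\frac12\sum_{u,v}p_up_vG_{uv},\tag{5}$$

where in a uniform field $p_u$ equals $p_c$ on Co and $p_d$ on defects, both proportional to $B$.

A given self-avoiding walk with $k$ Co sites and $l$ defects is present with probability $x^k\delta^l$. Two neighboring fcc sites have four common neighbors, so a Co run has 12 choices for its first step and at most $12-1-4=7$ for each later one. A run starting at a given site therefore contributes at most $x(1+12x\sum_{n\ge0}(7x)^n)=\zeta x$. Each defect contributes $\delta$ and each junction at most $\tau$.

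Put $P^2=\zeta xp_c^2$, $Q^2=\delta p_d^2$ and $\rho=\tau\sqrt{\zeta x\delta}$. Summing over alternating sequences of runs and defects gives, for $\rho<1$,

$$f(B)\equiv\frac1N\overline{\ln\frac{Z(b)}{Z(0)}}\le\frac{P^2+2\rho PQ+Q^2}{2(1-\rho^2)}\le\frac{\zeta xp_c^2+\delta p_d^2}{2(1-\rho)}.\tag{6}$$

The function $f$ is even and convex with $f(0)=0$, so $f'(B)\le f(2B)/B$. This turns (6) into a bound on $m=k_BTf'/x$.

Result 1 rests on the following comparison, in which $S_u$ is $S$ or ½:

$$\frac{Z(b)}{Z(0)}\le\Big\langle\exp\sum_uS_u|b_u|\sigma_u\Big\rangle_{\rm Ising}.\tag{7}$$

The Ising spins $\sigma_u=\pm1$ have weight $\exp\sum K_{uv}\sigma_u\sigma_v$, summed over bonds, with $K_{ia}=\frac14(2S+1)\beta|J(i,a)|$ and $K_{ij}=4S^2\beta J'_{ij}$.

To prove (7) we use the loop expansion of Tóth and of Aizenman and Nachtergaele [9]. Write each Co spin as the symmetric part of $2S$ spins ½, and call every spin ½ a line. Let $\Pi_i$ be the symmetrizer at Co site $i$, that is, the average over permutations of its lines. If $J<0$, rotate each defect spin by $\pi$ about the $y$ axis. Up to a constant, bond $e$ then contributes $X_e=\frac12|J_e|\sum E$ to $-H$, where $J_e$ is its coupling and the sum runs over pairs of lines across the bond. The operator $E$ is the transposition on a ferromagnetic bond, and $\sum_{\sigma,\sigma'}|\sigma\sigma\rangle\langle\sigma'\sigma'|$ on a rotated antiferromagnetic bond.

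The Dyson series writes $Z(0)$ as an integral over finite sets $\omega$ of links, each consisting of a bond and a time in $[0,\beta)$. The weight is the time-ordered trace

$$w(\omega)=\mathrm{Tr}\Big[\prod_i\Pi_i\;X_{e_n}\cdots X_{e_1}\Big].$$

Expanding the $X_e$ and $\Pi_i$ gives diagrams of closed loops with positive coefficients and a factor 2 per loop. In a field this factor becomes $2\cosh(h/2)$, where $h$ is the integral of $\pm b_u/\beta$ along the loop.

Each loop stays inside one cluster $C$ of sites connected by links. The loops in $C$ satisfy $\sum|h|/2\le\sum_{u\in C}S_u|b_u|$. Since $\cosh y\cosh y'\le\cosh(|y|+|y'|)$,

$$\frac{Z(b)}{Z(0)}\le\Big\langle\prod_C\cosh\sum_{u\in C}S_u|b_u|\Big\rangle_w .\tag{8}$$

By the same inequality, the product cannot decrease when a link is added.

Let $r$ be the factor by which $w$ changes when one link is added. One operator $E$ creates at most one loop, so $r\le4S^2J'_{ij}$ on a Co–Co bond. On a Co–defect bond $(i,a)$ we claim

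$$r=\tfrac12S|J|\ \text{ if $i$ and $a$ are in different clusters},\qquad r\le\tfrac12(2S+1)|J|\ \text{ always}.\tag{9}$$

Because $\Pi_i$ commutes with every $X_e$, we may move it to the time of the new link. Cut the $2S+1$ lines of $i$ and $a$ at that time and expand all the other operators. Orient Co lines forward in time, and defect lines forward if $J>0$ and backward if $J<0$. All strands respect this orientation. Each diagram therefore joins outgoing to incoming ends by a permutation $\pi$ of the cut lines. For either sign of $J$, inserting $E$ composes $\pi$ with a transposition.

The trace of a permutation of spins ½ is 2 to the power of its number of cycles. Hence $r$ is an average, with positive weights, of

$$\frac{|J|}{2}\,\frac{\mathrm{Tr}(\pi\Pi_iA)}{\mathrm{Tr}(\pi\Pi_i)},$$

where $A$ is the sum of the $2S$ transpositions involving the defect line. On the range of $\Pi_i$ we have $A=S+2\,\mathbf S\cdot\mathbf s$. Its eigenvalues are $2S$ and $-1$, with multiplicities $2S+2$ and $2S$. Thus

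$$\mathrm{Tr}\,\Pi_i=2(2S+1),\quad \mathrm{Tr}\,\Pi_iA=2S(2S+1),\quad \mathrm{Tr}\,\Pi_iA^2=2S(2S+1)^2 .$$

If $\pi$ fixes the defect line, then $\Pi_i\pi\Pi_i=\Pi_i$ and the ratio of traces is $S$. Otherwise $\Pi_i\pi\Pi_i=\Pi_iA/2S$ and the ratio is $2S+1$. Only the first case occurs when $i$ and $a$ are in different clusters. This proves (9).

Now define a second weight $\tilde w(\omega)=2^{k(\omega)}\prod_{\rm links}\kappa_e$, where $k$ counts clusters and $\kappa_e=2K_e/\beta$. Adding a link multiplies $\tilde w$ by $\tilde r=\kappa_e/2$ if it joins two clusters, and by $\tilde r=\kappa_e$ otherwise. The bounds on $r$ give $r(\omega)\le\tilde r(\tilde\omega)$ whenever $\omega\subseteq\tilde\omega$.

We apply the Holley–Preston coupling [10]. Let links be born at rates $r$ and $\tilde r$ and die at rate 1. The two processes can be run together from the empty set so that $\omega\subseteq\tilde\omega$ at all times. Their birth rates are bounded, so they converge to the normalized weights $w$ and $\tilde w$. We may therefore replace $w$ by $\tilde w$ in (8).

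Summing over the links on each occupied bond turns $\tilde w$ into $2^k\prod(e^{2K_e}-1)$. This is the Fortuin–Kasteleyn representation [11] of the Ising model, in which each cluster receives an independent random sign. Averaging over these signs identifies the right sides of (7) and (8), and (7) follows.

By the GHS inequality [12], the logarithm of the right side of (7) is at most $\frac12\sum p_up_v\langle\sigma_u\sigma_v\rangle$, with $p_u=S_u|b_u|$. If $J'\neq0$, send all nearest-neighbor $K_{ij}$ to infinity. By Griffiths' inequality this only increases the correlations, and it contracts each nearest-neighbor Co cluster to one spin.

Fisher's inequality [13] bounds a ferromagnetic Ising correlation by the sum of $\prod\tanh K$ over self-avoiding walks. Apply it to the contracted graph, and use $\tanh(K+K')\le\tanh K+\tanh K'$ to separate parallel bonds. Joining the entry and exit sites of each cluster by a shortest path produces distinct admissible walks. So (5) holds with $t=\tanh K_{ia}\le K_{ia}$. Then $\rho\le T_1/T$, and (6) gives Result 1.

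The usual comparison of loops with independent percolation [14] would give $2S$ in place of $(2S+1)/4$. For $S=3/2$ that limit is three times higher.

We turn to Result 2. Reversing all the classical Co spins makes $J\ge0$ and changes the signs of some fields. The system is then a limit of spin-½ Heisenberg ferromagnets: lock $2S'$ spins together by a strong ferromagnetic coupling, rescale their sum by $\ell/S'$, and let $S'\to\infty$ [15]. The normalized partition functions converge locally uniformly in the complex fields. The loop factors $2\cosh(h/2)$ show that $Z(b)\le Z(|b|)$, so we may take all $b_u\ge0$.

We use the Lee–Yang theorem of Asano and of Suzuki and Fisher [16]. It states that the Trotter approximants of a spin-½ Heisenberg ferromagnet, with an independent field at each site and time slice, do not vanish when all fields have positive real part. In any one such field $h$, an approximant has the form $Ue^{h/2}+Ve^{-h/2}$. The theorem forces $|V|\le|U|$, so the logarithmic derivative has nonnegative real part. By Hurwitz's theorem, both properties pass to the limits above.

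For nonnegative field patterns $y$ and $b$, the function $\varphi(\lambda)=\partial_\epsilon\ln Z(\lambda y+\epsilon b)|_{\epsilon=0}$ is therefore analytic with $\mathrm{Re}\,\varphi\ge0$ in $\mathrm{Re}\,\lambda>0$. It is real for real $\lambda$, and $\varphi(0)=0$. For real $\lambda>0$ the Schwarz–Pick lemma gives $|\varphi'|\le\varphi/\lambda$, so

$$\lambda\varphi'(\lambda)\le\varphi(\lambda),\qquad 0\le\varphi(\lambda)\le\lambda\varphi'(0).\tag{10}$$

Deriving inequalities of this kind from Lee–Yang zeros is an idea of Newman [17].

Let $\chi_u=\partial_\epsilon\langle S_u^z\rangle_{\epsilon b}|_{\epsilon=0}$. Taking $y=b$ in (10) and integrating gives $\ln[Z(b)/Z(0)]\le\frac12\sum_u b_u\chi_u$. We claim that

$$\chi_u\le c_u\Big(b_u+\beta\sum_vJ(u,v)\,\chi_v^{(u)}\Big),\tag{11}$$

where $\chi^{(u)}$ is the response with spin $u$ removed, and $c_u$ is $\ell^2/3$ on Co and ¼ on a defect. Apply (10) to the system without $u$, with $y_v=\beta J(u,v)$. The last term in the bracket of (11) is then $\varphi'(0)$.

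Suppose $u$ is a Co spin pointing along $\mathbf n$. By rotational invariance, its direction has weight proportional to $1+\epsilon n_z[\ell b_u+\varphi(\ell)]+O(\epsilon^2)$. Hence $\chi_u=\frac{\ell}{3}[\ell b_u+\varphi(\ell)]$, and (10) gives (11).

Suppose $u$ is a defect. It sees the classical field $\mathbf Y=\sum_vy_v\mathbf S_v$, and its trace is $2D(\mathbf Y)$ with $D=\cosh(|\mathbf Y|/2)$. In the system without $u$, let $\langle\cdot\rangle$ be the zero-field average, and let $\boldsymbol\Phi$ be the mean of $\sum_vb_v\mathbf S_v$ at fixed Co directions. Then

$$\chi_u=\frac{b_u\langle\partial_z^2D\rangle+\langle\Phi_z\,\partial_zD\rangle}{\langle D\rangle}.$$

The first term is at most $b_u/4$, because $\partial_z^2D\le D/4$. For the second, put $F(\lambda)=\langle e^{\lambda Y_z}\rangle$ and $j(q)=\sinh q/q$. Averaging over global rotations gives

$$F=\langle j(\lambda|\mathbf Y|)\rangle,\qquad F\varphi=\langle\Phi_ze^{\lambda Y_z}\rangle=\langle\boldsymbol\Phi\cdot\hat{\mathbf Y}\,j'(\lambda|\mathbf Y|)\rangle,$$

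and $\langle\Phi_z\partial_zD\rangle=\frac16\langle\boldsymbol\Phi\cdot\hat{\mathbf Y}\sinh(|\mathbf Y|/2)\rangle$. Now use $\cosh q=j+qj'$ and $\sinh q=2j'+qj''$. At $\lambda=\frac12$, (10) and $F'\ge0$ give

$$\frac{\langle\Phi_z\partial_zD\rangle}{\langle D\rangle}=\frac{2F\varphi+\lambda(F\varphi)'}{6(F+\lambda F')}\le\frac{\varphi\,(3F+\lambda F')}{6(F+\lambda F')}\le\frac{\varphi(1/2)}{2}\le\frac{\varphi'(0)}4 .$$

This proves (11). Each application of (11) removes one spin, so iteration generates self-avoiding walks. It yields (5) with $p_u=\sqrt{c_u}\,|b_u|$ and $t=\beta|J|\ell/\sqrt{12}$. Then $\rho\le T_0/T$, and (6) gives Result 2.

For Result 3, divide the lattice into blocks of $L$ sites and spread each defect orbital uniformly over its block. Each block has $H=-(W/L)\,\mathbf S_{\rm tot}\cdot\mathbf s_{\rm tot}$, and its concentrations tend to $x$ and $\delta$ as $L\to\infty$. Let $I_c(\xi)$ and $I_d(\eta)$ be the entropy costs per spin of Co polarization $\xi$ and defect polarization $\eta$. Define

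$$\Psi(\xi,\eta)=\beta Wx\delta\,\xi\eta-xI_c(\xi)-\delta I_d(\eta),\qquad \xi,\eta\ge0.$$

Near zero, $I_c\simeq3\xi^2/[2S(S+1)]$ and $I_d\simeq2\eta^2$. For $T<T_0$ the maximum $\Psi_*$ is therefore positive and is attained at some $\xi_*>0$.

Normalize $Z$ by its value for free spins. Counting states by their total Co spin and total defect spin gives $\ln Z(0)\le L\Psi_*+o(L)$. For classical Co the same bound follows from Cramér's theorem. The Gibbs variational principle, applied to the product state with the maximizing polarizations, gives $\ln Z(b)\ge L(\Psi_*+bx\xi_*)-o(L)$. Convexity gives $f'(B)\ge f(B)/B$, so $\liminf_{L\to\infty}m(B)\ge g\mu_B\xi_*$ for every $B>0$. This proves Result 3, with $m_*=g\mu_B\xi_*/2$. It concerns the low-field moment and does not assert long-range order for any fixed orbital.

We now take the composition of Ref. 1, $x=0.05$ and $\delta=0.005$, with $S=3/2$ and $g=2$. With Co–Co exchange, $\zeta=1.92$. The limits, rounded to three figures, are:

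| Model | Upper limit on $T_C/W$ | $W$ at which the limit reaches 300 K |
|---|---|---|
| Quantum Co, any $J'\ge0$ | 254 K/eV | 1.18 eV |
| Quantum Co, $J'=0$ | 183 K/eV | 1.64 eV |
| Classical Co, $J'=0$ | 103 K/eV | 2.92 eV |

By valence counting, Al on a Cu site is a donor. We know of no measurement of $W$ in Co:Cu₂O, but donor electrons in II–VI hosts typically have $W=0.2$–$0.3$ eV [18]. For $W\le0.3$ eV, Result 1 gives $T_C<77$ K, whatever the donor radius. It also limits the equilibrium moment at 300 K to 0.11 $\mu_B$/Co per tesla. Superparamagnetic clusters of polarons therefore cannot supply 0.44 $\mu_B$/Co in any field below 4 T. Raising $T_1$ to 300 K would take $\delta>7.7\%$, fifteen times the Al content. If each Al binds two spins ½, tying their Ising spins together in (7) replaces $W$ by $2W$, and $T_C$ still cannot exceed 153 K.

A compact orbital defect can be excluded without assuming Heisenberg exchange, by a percolation argument of the kind used for Co:ZnO [19]. Let Co ions interact directly only with nearest neighbors, and let each defect couple only the Co ions on $n$ surrounding sites. Allow any time-reversal invariant Hamiltonian, including crystal fields and frustration. For each connected cluster, the Golden–Thompson inequality and time reversal give

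$$\frac{Z_C(b)}{Z_C(0)}\le\cosh\sum_{u\in C}p_u\le\exp\frac12\Big(\sum_{u\in C}p_u\Big)^2,$$

where $p_u$ is $\beta B$ times the largest moment of site $u$. This is (5) with $t=1$ and $\tau=n$. The first three fcc shells, which extend to about 5.2 Å, have $n=42$ and $\rho^2=0.85<1$. Such a defect produces no spontaneous moment at any positive temperature, however strong its coupling.

For extended defects, anisotropy and frustration can be included if all spins are classical, with lengths $\ell$ and $\ell_d$. At fixed spin axes, the signs form an Ising model with $|K_{ia}|\le\beta|J|\ell\ell_d$. Ginibre's inequality [20] bounds its correlations in modulus by those of the ferromagnet with these maximal couplings. The limit $T_1$ then holds with $\ell\ell_d$ in place of $(2S+1)/4$.

We have not proved this extension for quantum spins. Our results also do not cover mobile carriers or correlated dopant positions. Nor do they exclude extended hole states with a $p$–$d$ exchange above the tabulated values.

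In conclusion, the Curie temperature of randomly placed bound magnetic polarons has an upper limit proportional to $W\sqrt{x\delta}$ that no choice of defect orbital can evade. For Al codoped Co:Cu₂O, this rules out polaron percolation in model (1) with ordinary donor exchange, and the same counting rules out compact orbital defects at any coupling strength. If the reported moment is intrinsic, its explanation needs an ingredient outside these assumptions. Nonrandom aggregation of Co [2], possibly promoted by Al, is a natural candidate to test.
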